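# Exact monotonicity defect and sharp stability for the fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrach and Lin proved that two potentials in the fractional Schrödinger equation are ordered if and only if their Dirichlet-to-Neumann maps are ordered up to a finite-dimensional subspace. They also proved Lipschitz stability for finitely many unknowns, with an unspecified constant and an unspecified number of measurements. We prove sharp versions of both results, with data on arbitrary exterior open sets. We compute the dimension of the exceptional subspace exactly. For piecewise polynomial potentials with $N$ unknowns in $\mathbb R^n$, we show that the Lipschitz constant is $\exp(\Theta(N^{1/n}))$. Away from resonances, this order is attained with one source and exactly $N$ scalar measurements. We also determine the optimal exponent of logarithmic stability for $n\ge2$.

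## 1. Introduction

### 1.1 Setting

Let $n\ge1$ and $0<s<1$, and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz open set. Let $W,W'$ be any nonempty open subsets of $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Potentials are real and belong to $L^\infty(\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$, and $H^s=H^s(\mathbb R^n)$. Put
$$
V=\{v\in H^s: v=0\text{ a.e. outside }\Omega\},\qquad 
\mathcal B_q(u,v)=\int_{\mathbb R^n}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx+(qu,v).
$$
The space $V$ is the closure of $C_c^\infty(\Omega)$, and we give it the equivalent norm $\|v\|_V^2=\mathcal B_0(v,v)$.

Let $L_q=L_0+q$ be the self-adjoint operator in $L^2(\Omega)$ associated with $\mathcal B_q$ on $V$. It has compact resolvent. Let $d(q)$ be its number of negative eigenvalues, let $N_q=\ker L_q$, and let $G_q$ be its inverse on $N_q^\perp$. We call $q$ *resonant* if $N_q\ne\{0\}$.

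A datum $f\in H^s$ is *admissible* for $q$ if there is a solution $u_q^f\in f+V$ of $\mathcal B_q(u_q^f,v)=0$ for all $v\in V$. On admissible data, the Dirichlet-to-Neumann form
$$\Lambda_q(f,g)=\mathcal B_q(u_q^f,g)$$
is symmetric and independent of the choice of solution. For two potentials we always write
$$r=q_1-q_2,\qquad D=\Lambda_{q_1}-\Lambda_{q_2}.$$
The form $D$ is evaluated only on data admissible for both potentials.

For subspaces $X,X'\subset H^s$, let $\|D\|_{X,X'}$ be the supremum of $|D(f,g)|$ over admissible $f\in X$, $g\in X'$ of $H^s$ norm at most one. We write $\|D\|_*$ if $X=X'=H^s$. For $\varepsilon\ge0$, let $I_X(\varepsilon)$ be the supremum of the dimensions of admissible subspaces of $X$ on which
$$D(f,f)<-\varepsilon\|f\|_{H^s}^2\qquad(f\ne0).$$
Thus $I_X(0)$ is the negative index of $D$ on $X$. The relation $\Lambda_{q_1}\ge_d\Lambda_{q_2}$ of [HL20] means $I_{H^s}(0)\le d$.

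### 1.2 Previous results

**Monotonicity.** Extending their work on positive potentials [HL19], Harrach and Lin [HL20, Theorem 4.1] proved
$$q_1\ge q_2\iff I_{H^s}(0)\le d(q_2)\iff I_{H^s}(0)<\infty .$$
For the Helmholtz equation without resonance, Harrach, Pohjola and Salo [HPS] improved the analogous bound to the difference of the two eigenvalue counts, with equality in special cases. For abstract ordered self-adjoint operators, [BHSW] characterizes when their inverses are ordered.

**Lipschitz stability.** Theorem 5.1 of [HL20] gives Lipschitz stability on bounded subsets of a finite-dimensional space. Its measurements do not depend on the unknown, but their number and the stability constant are not estimated. For piecewise constant potentials on $N$ cells, Rüland and Sincich [RSi] obtain a constant of the form $\exp(CN^\mu)$, with unspecified $\mu$ and with sources that depend on the unknown. They also show that growth of exponential type is necessary.

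**Number of measurements.** Uniqueness is due to [GSU], and uniqueness from a single source to [GRSU]. Recently, Harrach and Lin [HL26] proved uniqueness for nonnegative potentials in an $N$-dimensional space from one source and $2N+1$ generic point values. Alberti, Sanna and Santacesaria [ASS], following [APSS], give a general criterion for Lipschitz stability from one random source and $2N+1$ random scalar measurements. Their constant is not quantified.

**Logarithmic stability.** Rüland and Salo [RS20] proved Runge approximation with error $\varepsilon$ at cost $\exp(C\varepsilon^{-\mu})$, and logarithmic stability. Both exponents are unspecified. In [RS18] they construct potentials bounded in $C^m$, at distance $\delta$ in $L^\infty$, whose data differ by at most $C\exp(-\delta^{-n/((2n+3)m)})$. See [BCR] for instability in general geometries.

### 1.3 New results

**Theorem 1 (exact monotonicity).** *Let $q_1,q_2\in L^\infty(\Omega)$, possibly resonant, and let $X$ be a linear space with $C_c^\infty(W)\subset X\subset H^s$.*

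*(a) If $q_1\ge q_2$ a.e., then*
$$I_X(0)=d(q_2)-d(q_1)-\dim N_{q_1}+\dim(N_{q_1}\cap N_{q_2}).$$

*(b) Otherwise there is $c>0$ such that $I_X(\varepsilon)\ge c|\log\varepsilon|^n$ for all small $\varepsilon>0$. If $X=C_c^\infty(W)$ and $W\Subset\Omega_e$, then also $I_X(\varepsilon)\le C|\log\varepsilon|^n$. The constants depend on $q_1,q_2$.*

In particular, for nonresonant potentials, $\Lambda_{q_1}\ge\Lambda_{q_2}$ on $C_c^\infty(W)$ if and only if $q_1\ge q_2$ and $d(q_1)=d(q_2)$.

To state the stability results, fix $\kappa\in(0,1)$ and an integer $p\ge0$. A *mesh of size $h\le1$* is a partition of $\Omega$, up to a null set, into open cells $T$. Each cell must have diameter at most $h$, contain a ball of radius $\kappa h$, and satisfy
$$|\{x\in T:\operatorname{dist}(x,\partial T)\le th\}|\le th^n/\kappa\qquad(t>0).$$
Its *mesh space* $Q$ consists of all functions that are polynomials of degree at most $p$ on each cell. Thus $N=\dim Q\asymp h^{-n}$. Cubic grids and shape-regular quasi-uniform triangulations are examples.

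The positive constants $c,C$ below may depend on $n,s,\Omega,W,W',\kappa,p$ and on the parameters $a,\theta,m$. They do not depend on the mesh.

**Theorem 2 (sharp Lipschitz constant).** *Let $a>0$ and let $Q$ be a mesh space of dimension $N$.*

*(a) There are spaces $E\subset C_c^\infty(W)$ and $E'\subset C_c^\infty(W')$ of dimension at most $CN$ such that*
$$\|q_1-q_2\|_\infty\le \exp(CN^{1/n})\,\|\Lambda_{q_1}-\Lambda_{q_2}\|_{E,E'}$$
*for all $q_1,q_2\in Q$ with $\|q_j\|_\infty\le a$, resonant or not.*

*(b) If $\|q\|_\infty\le L\|\Lambda_q-\Lambda_0\|_*$ for all $q$ near $0$ in $Q$, then $L\ge c\exp(cN^{1/n})$.*

**Theorem 3 (one source and $N$ numbers).** *Let $Q\subset L^\infty(\Omega)$ be any $N$-dimensional space, with $L^2$-orthonormal basis $\psi_1,\dots,\psi_N$. Let $a>\|G_0\|$ and $0<\theta<1$, and put*
$$Q_a=\{q\in Q:\ \|q\|_\infty\le a,\ N_q=\{0\},\ \|G_q\|_{L^2\to L^2}\le a\}.$$
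*There are $f\in C_c^\infty(W)$ and $g_1,\dots,g_N\in C_c^\infty(W')$ such that the map*
$$\Phi(q)=\sum_{i=1}^N(\Lambda_q-\Lambda_0)(f,g_i)\,\psi_i$$
*satisfies*
$$\|\Phi(q_1)-\Phi(q_2)-(q_1-q_2)\|\le\theta\|q_1-q_2\|\qquad(q_1,q_2\in Q_a).$$
*If $Q$ is a mesh space, one can take $\|f\|_{H^s},\|g_i\|_{H^s}\le\exp(CN^{1/n})$.*

The set $Q_a$ contains all $q\in Q$ with $0\le q\le a$, and a neighbourhood of $0$. By the Borsuk–Ulam theorem, no fixed collection of fewer than $N$ continuous scalar measurements is injective on it. By Theorem 2(b), the order $N^{1/n}$ in the exponent is also optimal. Since $\Phi(0)=0$, the linear expression $\Phi(q)$ in the data recovers $q$ with relative error at most $\theta$.

**Theorem 4 (sharp logarithmic exponent).** *Let $a,m>0$.*

*(a) Suppose that $\|q_j\|_\infty\le a$ and that $q_1-q_2$ has an extension of $C^m(\mathbb R^n)$ norm at most $a$ (the Hölder norm if $m\notin\mathbb N$). If $\|D\|_{C_c^\infty(W),C_c^\infty(W')}\le\varepsilon$ with $0<\varepsilon<1$, then*
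$$\|q_1-q_2\|_\infty\le C|\log\varepsilon|^{-m}.$$

*(b) Let $n\ge2$. For every large integer $k$ there are $q_1,q_2\in C_c^\infty(\Omega)$ with*
$$\|q_j\|_{C^m}\le a/2,\qquad \|q_1-q_2\|_\infty\ge ck^{-m},\qquad \|D\|_*\le C2^{-k/2}.$$
*Hence the exponent in (a) is optimal, even for full data.*

The data in Theorems 2 and 3 are independent of the unknown potentials, but they are specially constructed. In contrast, [HL20] allows any exhausting sequence of data spaces, and [HL26, ASS] allow generic measurements. We do not claim optimality in Theorem 4 for $n=1$.

## 2. Preliminaries

We use the following identities from [HL20]. If $u_1=u_{q_1}^f$ and $u_2=u_{q_2}^g$, then
$$D(f,g)=\mathcal B_{q_1}(u_1,u_2)-\mathcal B_{q_2}(u_1,u_2)=(ru_1,u_2).\tag{1}$$
If $f=g$, then $z=u_1-u_2\in V$ satisfies
$$\mathcal B_{q_2}(z,v)=-(ru_1,v),\qquad \mathcal B_{q_1}(z,v)=-(ru_2,v)\qquad(v\in V).\tag{2}$$
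Taking $v=z$ gives
$$D(f,f)=(ru_1,u_1)+\mathcal B_{q_2}(z,z)=(ru_2,u_2)-\mathcal B_{q_1}(z,z).\tag{3}$$

For $f\in C_c^\infty(\Omega_e)$ and $x\in\Omega$, put
$$Kf(x)=-(-\Delta)^sf(x)=c_{n,s}\int f(y)|x-y|^{-n-2s}\,dy.$$
For $w\in V$, the function $f+w$ is a solution if and only if $L_qw=Kf$. Hence $f$ is admissible for $q$ if and only if $Kf\perp N_q$.

Let $\nu$ be the number of eigenvalues of $L_0$ that are at most $a$. The min-max principle gives $d(q)+\dim N_q\le\nu$ whenever $\|q\|_\infty\le a$. We also use $\|\phi\|_V\le\|\phi\|^{1-s}\|\nabla\phi\|^s$ for $\phi\in C_c^\infty(\Omega)$, and two standard facts about polynomials.

**(P1)** On polynomials of degree at most $M$, where $M\ge1$, the $\ell^1$ norm of the coefficients and the $L^2$ and $C^1$ norms on fixed balls are equivalent with constants $C^M$. This follows by expanding in Legendre polynomials on a cube.

**(P2)** Let $B'\subset B$ be balls of radii $\kappa h$ and $h$. A polynomial $P$ of fixed maximal degree satisfies
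$$\sup_B|P|+h\sup_B|\nabla P|\le Ch^{-n/2}\|P\|_{L^2(B')}.$$
Moreover, $B'$ contains a ball of radius $ch$ on which $|P|\ge c\sup_B|P|$. The first assertion follows by scaling and equivalence of norms. The second follows by applying the first to the concentric half of $B'$.

## 3. Runge approximation at cost $e^{CR}$

The key fact is that frequencies up to $R$ can be produced throughout $\Omega$, from $W$, at cost $e^{CR}$. Kernel expansions and moment estimates were used for quantitative unique continuation in [GR]. The passage from such estimates to approximation by duality follows the general strategy of [RS20].

**Lemma 5.** *For $t\ge1$ and $|\xi|\le t$ there is a complex-valued $f\in C_c^\infty(W)$ with*
$$\|Kf-e^{ix\cdot\xi}\|_\infty\le e^{-t},\qquad \|f\|_{H^s}\le e^{Ct}.$$

*Proof.* Call a family of functions $F_i$ on $\Omega$, with weights $k_i\ge0$, *controllable* if there is $C$ such that, for all $i$ and all $t\ge\max(1,k_i)$, some $f\in C_c^\infty(W)$ satisfies $\|Kf-F_i\|_\infty\le e^{-t}$ and $\|f\|_{H^s}\le e^{Ct}$.

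Controllability passes to a second family under the following condition. For each member of weight $k$ and each $t\ge\max(1,k)$, there is a finite sum $\sum c_iF_i$ within $e^{-t}$ of it, with $k_i\le C't$ and $\sum|c_i|\le e^{C't}$. Indeed, use this condition with $2t$ in place of $t$, and approximate each $F_i$ with parameter $(2C'+2)t$. The total error is at most $2e^{-2t}\le e^{-t}$.

Translate so that $\overline{B_{2\rho}(0)}\subset W$, and put $\lambda=n/2+s$. Below, $y$ ranges over $|y|\le\rho$.

*Step 1: the functions $|x-y|^{-2\lambda-2j}$, $j\in\mathbb N_0$, with weight $j$, are controllable.* We have
$$\Delta_y^j|x-y|^{-2\lambda}=b_j|x-y|^{-2\lambda-2j},\qquad b_j=\prod_{i=0}^{j-1}(n+2s+2i)(2s+2i+2)\ge(2j)!.$$
Let $M\ge\max(1,2j)$. By (P1), polynomials of degree at most $M$ satisfy
$$|\Delta^jP(0)|/b_j\le C^M\|P\|_{L^2(B_{1/2})}.$$
Fix $0\le\beta\in C_c^\infty(B_1)$ with $\beta=1$ on $B_{1/2}$. Represent the functional $P\mapsto\Delta^jP(0)/b_j$ by a polynomial $P_*$ of degree at most $M$ in the scalar product of $L^2(\beta\,dx)$. By (P1) again, $\zeta=\beta P_*$ satisfies
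$$\int\zeta P=\Delta^jP(0)/b_j\quad(\deg P\le M),\qquad \|\zeta\|_{C^1}\le C_0^M.$$
For small $\delta\le\rho$, put $f(z)=c_{n,s}^{-1}\delta^{-n-2j}\zeta((z-y)/\delta)$.

The function $z\mapsto|x-z|^{-2\lambda}$ is holomorphic and bounded in a complex ball of fixed radius about $y$, uniformly in $x\in\Omega$ and in $y$. Its Taylor remainder of degree $M$ on $|z-y|\le\delta$ is therefore at most $C(C_1\delta)^M$. Hence
$$\|Kf-|x-y|^{-2\lambda-2j}\|_\infty\le C\delta^{-2j}(C_0C_1\delta)^M,\qquad \|f\|_{H^1}\le C\delta^{-n-2j-1}C_0^M.$$
Fix $\delta$ with $C_0C_1\delta\le e^{-1}$, and take $M=\lceil C_2t\rceil$ with $C_2$ large.

*Step 2: the functions $|x-y|^{2k}$, $k\in\mathbb N_0$, with weight $k$, are controllable.* The variable $\tau=|x-y|^{-2}$ lies in a fixed interval $[\tau_0,\tau_1]\subset(0,\infty)$, and $|x-y|^{2k}=\tau^\lambda\tau^{-\lambda-k}$.

The function $\tau^{-\lambda-k}$ is holomorphic and bounded by $C^{k+1}$ on the disc $|\tau-\tau_1|\le\tau_1-\tau_0/2$. Its Taylor polynomial of degree $M$ about $\tau_1$ thus has error at most $C^{k+1}e^{-cM}$ on $[\tau_0,\tau_1]$. Written in powers of $\tau$, its coefficients have $\ell^1$ norm at most $C^{k+M+1}$. Multiply by $\tau^\lambda$, take $M=\lceil C_3t\rceil$ with $C_3$ large, and use Step 1.

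*Step 3: the functions $(x\cdot\omega)^k$, $|\omega|=1$, with weight $k$, are controllable.* The case $k=0$ is in Step 2. For $k\ge1$ put $y_j=j\rho\omega/k$. The formula for the $k$th finite difference of a polynomial of degree $k$ gives
$$\sum_{j=0}^k(-1)^j\binom kj\big(|x|^2-2x\cdot y_j\big)^k=k!\,(2\rho/k)^k(x\cdot\omega)^k.$$
Now $|x|^2-2x\cdot y_j=|x-y_j|^2-|y_j|^2$ and $k!/k^k\ge e^{-k}$. So $(x\cdot\omega)^k$ is a combination of functions from Step 2 of weight at most $k$, with coefficients of $\ell^1$ norm at most $C^k$.

*Step 4.* Write $\xi=|\xi|\omega$ and truncate the series $\sum_k(i|\xi|)^k(x\cdot\omega)^k/k!$ at $k=\lceil C_4t\rceil$. For large $C_4$ the error on $\Omega$ is at most $e^{-t}$. The coefficients have $\ell^1$ norm at most $e^t$, so Step 3 finishes the proof. ∎

In particular, $KC_c^\infty(W)$ is dense in $L^2(\Omega)$, and hence in $V^*$.

**Proposition 6.** *There are spaces $E_R\subset C_c^\infty(W)$, $R\ge1$, with $\dim E_R\le CR^n$ and the following property. If $\|q\|_\infty\le a$ and $R\ge R_0(a)$, there is a linear map $V\ni\phi\mapsto(f,w)\in E_R\times\operatorname{dom}L_q$ with*
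$$L_qw=Kf,\qquad \|w-\phi\|\le CR^{-s}\|\phi\|_V,\qquad \|f\|_{H^s}\le e^{CR}\|\phi\|_V.$$
*The constants are uniform in $q$, including resonant $q$.*

This gives the value $\mu=1/s$ in the Runge theorem of [RS20].

*Proof.* Expand $v\in V$ in a Fourier series on an open cube containing $\overline\Omega$. The part with frequencies $|\xi|>R$ has $L^2$ norm at most $CR^{-s}\|v\|_V$. For each of the $O(R^n)$ other frequencies, take the function from Lemma 5 with $t=R$. Let $E_R$ be the span of the real and imaginary parts of these functions.

Define $\Pi v\in E_R$ by $(\Pi v,f)_{H^s}=(v,Kf)$ for all $f\in E_R$. Each Fourier coefficient of $v$ with $|\xi|\le R$ is at most $Ce^{-R}\|v\|+e^{CR}\|\Pi v\|_{H^s}$ in modulus. Since $R^{n/2}e^{-R}\le CR^{-s}$, there is a number $\Gamma\le e^{CR}$ such that
$$\|v\|\le C_1R^{-s}\big(\|v\|_V+\Gamma\|\Pi v\|_{H^s}\big)\qquad(v\in V).\tag{4}$$

Let $v\in\operatorname{dom}L_q$. If $\Gamma\|\Pi v\|_{H^s}\le\|v\|_V$, then (4) gives
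$$\|v\|_V^2=(L_qv,v)-(qv,v)\le2C_1R^{-s}\|L_qv\|\,\|v\|_V+4aC_1^2R^{-2s}\|v\|_V^2.$$
For $R^{2s}\ge8aC_1^2$ this implies $\|v\|_V\le4C_1R^{-s}\|L_qv\|$. In all cases, therefore,
$$\|v\|_V\le C\|Tv\|,\qquad\text{where } Tv=(R^{-s}L_qv,\ \Gamma\Pi v)\in L^2(\Omega)\oplus E_R.$$

The functional $Tv\mapsto\mathcal B_q(\phi,v)$ is thus well defined, with norm at most $C\|\phi\|_V$. Let $(z_0,f_0)$ be its Riesz representative in the closure of the range of $T$. It depends linearly on $\phi$. Put $w=\phi-R^{-s}z_0$ and $f=\Gamma f_0$. Then
$$(w,L_qv)=(Kf,v)\qquad(v\in\operatorname{dom}L_q).$$
By self-adjointness, $w\in\operatorname{dom}L_q$ and $L_qw=Kf$. The estimates follow from $\|(z_0,f_0)\|\le C\|\phi\|_V$. ∎

We write $E_R'$ for the corresponding spaces on $W'$.

For Theorem 3 we also need uniform approximation. If $\|q\|_\infty\le a$, $0<t\le1$ and $L_qw\in L^\infty(\Omega)$, then
$$\|w\|_\infty\le C\big(t\|L_qw\|_\infty+t^{-n/(4s)}\|w\|\big).\tag{5}$$
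To see this, write $w=e^{-tL_q}w+\int_0^te^{-\tau L_q}L_qw\,d\tau$ and use the standard Feynman–Kac bound $|e^{-tL_q}F|\le e^{at}p_t*|F|$. Here $p_t$ is the kernel of $e^{-t(-\Delta)^s}$, so $\|p_t\|_{L^1}=1$ and $\|p_t\|_{L^2}=Ct^{-n/(4s)}$. In particular, $G_0$ is bounded on $L^\infty(\Omega)$.

**Proposition 7.** *For $\phi\in C_c^\infty(\Omega)$ and $R\ge1$ there is $f\in C_c^\infty(W)$ with*
$$\|G_0Kf-\phi\|_\infty\le CR^{-1}\|\nabla\phi\|_\infty,\qquad \|f\|_{H^s}\le e^{CR}\|\nabla\phi\|_\infty.$$

*Proof.* Normalize $\|\nabla\phi\|_\infty=1$. Fix a real Schwartz function $\zeta$ of integral one whose Fourier transform is supported in the unit ball. Put $\phi_R=\phi*R^n\zeta(R\,\cdot)$. Then $k:=\sup_{\mathbb R^n}|\phi_R-\phi|\le C/R$.

The function $F=(-\Delta)^s\phi_R$ is an integral of plane waves with $|\xi|\le R$, against a continuous density of $L^1$ norm at most $CR^{n+2s}$. Approximate this integral uniformly on $\Omega$ by Riemann sums, apply Lemma 5 with $t=R$, and take real parts. This gives $f$ with
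$$\|f\|_{H^s}\le e^{CR},\qquad \|Kf-F\|_\infty\le CR^{n+2s}e^{-R}\le C/R.$$

The function $z=G_0(F|_\Omega)-\phi_R$ satisfies $\mathcal B_0(z,v)=0$ for $v\in V$, and $|z|\le k$ outside $\Omega$. Testing with $(\pm z-k)_+\in V$ gives $|z|\le k$ a.e. Thus $\|G_0(F|_\Omega)-\phi\|_\infty\le2k$. The boundedness of $G_0$ on $L^\infty(\Omega)$ finishes the proof. ∎

## 4. Proof of Theorem 1

For a symmetric form $b$, let $\operatorname{ind}b$ be its negative index, and let $Y^b$ be the $b$-orthogonal complement of a subspace $Y$. The next formula belongs to the classical theory of quadratic forms; see [He].

**Lemma 8.** *Let $b$ be a symmetric compact perturbation of the scalar product of a Hilbert space $Z$, and let $Y\subset Z$ be a closed subspace. Then*
$$\operatorname{ind}b=\operatorname{ind}(b|_Y)+\operatorname{ind}(b|_{Y^b})+\dim(Y\cap Y^b)-\dim(Y\cap Z^b).$$

*Proof.* The kernel $Y_0=Y\cap Y^b$ of $b|_Y$ is finite-dimensional. On its Hilbert complement $Y_1$ in $Y$, the form $b$ is boundedly invertible. Hence $Z=Y_1\oplus Y_1^b$.

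Write $Y_0=(Y\cap Z^b)\oplus Y_2$ and put $k=\dim Y_2$. No nonzero element of $Y_2$ is $b$-orthogonal to all of $Y_1^b$. So there is a $k$-dimensional $Y_3\subset Y_1^b$ such that $b$ has the matrix $\begin{pmatrix}0&I\\ I&*\end{pmatrix}$ on $Y_2\oplus Y_3$. This matrix is invertible and has index $k$.

We obtain a $b$-orthogonal decomposition $Z=Y_1\oplus(Y_2\oplus Y_3)\oplus Z'$, in which $Y^b=Y_2\oplus Z'$. The indices of the three summands are $\operatorname{ind}(b|_Y)$, $k$ and $\operatorname{ind}(b|_{Y^b})$. ∎

**Proof of Theorem 1(a).** Here $r\ge0$. Define
$$Z=V\times L^2(\{r>0\}),\qquad b\big((z,y),(z',y')\big)=\mathcal B_{q_2}(z,z')+(y,y'),$$
$$Y=\{(v,\sqrt r\,v):v\in V\}.$$
Then $\operatorname{ind}b=d(q_2)$ and $Z^b=N_{q_2}\times\{0\}$. The restriction $b|_Y$ is a copy of $\mathcal B_{q_1}$ on $V$. Also,
$$Y\cap Z^b\cong\{v\in N_{q_2}:rv=0\}=N_{q_1}\cap N_{q_2}.$$
By Lemma 8, $\operatorname{ind}(b|_{Y^b})$ is the number in the theorem. It remains to identify it with $I_X(0)$.

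Let $\mathcal S$ be the space of triples $(f,u_1,u_2)$, where $f\in X$ and $u_j$ is a solution for $q_j$ with datum $f$. Put $J(f,u_1,u_2)=(u_1-u_2,\sqrt r\,u_1)$. By (2), $J$ maps $\mathcal S$ into $Y^b$. By (3), it pulls the quadratic form of $b$ back to $D(f,f)$. Hence $I_X(0)=\operatorname{ind}(b|_{J\mathcal S})$. A continuous form has the same index on a dense subspace, so it suffices to show that $J\mathcal S$ is dense in $Y^b$.

We use two elementary facts. A dense subspace intersects any closed subspace of finite codimension in a dense subspace of the latter. Also, $G_q$ extends to a bounded solution operator from $\{F\in V^*:F|_{N_q}=0\}$ to $V$.

Let $(z,y)\in Y^b$, that is,
$$\mathcal B_{q_2}(z,v)=-(\sqrt r\,y,v)\qquad(v\in V).$$
Then $y\perp\sqrt rN_{q_2}$. Since $\sqrt r\,V$ is dense in $L^2(\{r>0\})$, we can choose $w_1\in V$ with $\sqrt r\,w_1\perp\sqrt rN_{q_2}$ and with $\sqrt r\,w_1$ arbitrarily close to $y$. Then
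$$z'=z-G_{q_2}(rw_1-\sqrt r\,y)$$
is close to $z$ in $V$, and $\mathcal B_{q_2}(z',v)=-(rw_1,v)$.

With $w_2=w_1-z'$, we get $\mathcal B_{q_2}(w_2,\cdot)=\mathcal B_{q_1}(w_1,\cdot)$ on $V$. Call this functional $F$. It vanishes on $N_{q_1}+N_{q_2}$. Choose $f\in C_c^\infty(W)$ with $Kf\perp N_{q_1}+N_{q_2}$ and with $Kf$ arbitrarily close to $F$ in $V^*$. Then
$$u_j=f+w_j+G_{q_j}(Kf-F)$$
is a solution for $q_j$, and $J(f,u_1,u_2)$ is arbitrarily close to $(z',\sqrt r\,w_1)$. This proves density. ∎

**Proof of Theorem 1(b).** Take $a\ge\max_j\|q_j\|_\infty$. Fix $\varphi\in C_c^\infty((0,1)^n)$ of $L^2$ norm one, and let $\varphi_T$ be its $L^2$-normalized copy on each cube $T$ of the grid of side $h$.

Extend $r$ by zero. The step function with value $\int r\varphi_T^2$ on $T$ converges to $r$ in $L^1$ as $h\to0$. Indeed, these averaging operators are uniformly bounded on $L^1$ and converge to the identity on $C_c(\mathbb R^n)$. For some $\gamma>0$, we have $r\le-2\gamma$ on a compact subset of $\Omega$ of positive measure. So, for all small $h$, at least $ch^{-n}$ cubes $T\subset\Omega$ satisfy $\int r\varphi_T^2\le-\gamma$. On the span of the corresponding $\varphi_T$,
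$$(r\phi,\phi)\le-\gamma\|\phi\|^2,\qquad \|\phi\|_V\le Ch^{-s}\|\phi\|.$$

Apply Proposition 6 to $q_2$ with $R=C_1/h$ and $C_1$ large. On this span, the linear map $\phi\mapsto(f,w_2)$ satisfies
$$(rw_2,w_2)\le-\tfrac\gamma2\|\phi\|^2,\qquad \|f\|_{H^s}\le e^{C/h}\|\phi\|.$$
Require $rw_2$ to be orthogonal to the eigenfunctions of $L_{q_1}$ with nonpositive eigenvalue. This imposes at most $\nu$ linear conditions on $\phi$. Then $z=-G_{q_1}(rw_2)$ satisfies $\mathcal B_{q_1}(z,z)\ge0$ and $L_{q_1}(w_2+z)=Kf$. Thus $f$ is admissible for both potentials, and (3) gives $D(f,f)\le-\frac\gamma2\|\phi\|^2$. In particular, $\phi\mapsto f$ is injective on this subspace. Therefore
$$I_X(e^{-C'/h})\ge ch^{-n}-\nu,$$
which is the lower bound.

Now let $W\Subset\Omega_e$ and $X=C_c^\infty(W)$. Cover $\Omega$ by finitely many small cubes on which the Taylor remainder of degree $M$ of $x\mapsto|x-y|^{-n-2s}$ is at most $C2^{-M}$, uniformly for $y\in W$. Requiring the corresponding Taylor polynomials of $Kf$ to vanish imposes at most $CM^n$ linear conditions on $f$. For admissible $f$ satisfying them, (1) gives
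$$|D(f,f)|=|(rG_{q_1}Kf,G_{q_2}Kf)|\le C4^{-M}\|f\|_{H^s}^2.$$
Hence $I_X(C4^{-M})\le CM^n$, which is the upper bound. ∎

## 5. Proofs of Theorems 2(a) and 4(a)

**Proposition 9.** *Given $a,\gamma>0$, there are $C_1,C$ with the following property. Suppose that $\|q_j\|_\infty\le a$, and that one of $r,-r$ is at least $\gamma\|r\|_\infty$ a.e. on a ball $B\subset\Omega$ of radius $h\le1$. Then, with $R=C_1/h$,*
$$\|r\|_\infty\le e^{C/h}\|D\|_{E_R,E_R'}.$$

*Proof.* Rescale a fixed $(2\nu+1)$-dimensional subspace of $C_c^\infty(B_1)$ to $B$. Its elements satisfy $\|\phi\|_V\le Ch^{-s}\|\phi\|$. Proposition 6 gives linear maps $\phi\mapsto(f,w_1)$ for $(q_1,W)$ and $\phi\mapsto(g,w_2)$ for $(q_2,W')$.

The conditions $Kf\perp N_{q_2}$ and $Kg\perp N_{q_1}$ amount to at most $2\nu$ linear equations. Choose a solution $\phi$ with $\|\phi\|=1$. Then $f$ and $g$ are admissible for both potentials, and $\|w_j-\phi\|\le\delta:=C_2C_1^{-s}$, where $C_2$ is independent of $C_1$. For large $C_1$, (1) gives
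$$|D(f,g)|\ge|(r\phi,\phi)|-(2\delta+\delta^2)\|r\|_\infty\ge\tfrac\gamma2\|r\|_\infty.$$
Finally, $\|f\|_{H^s},\|g\|_{H^s}\le Ch^{-s}e^{CR}\le e^{C'/h}$. ∎

**Proof of Theorem 2(a).** Apply (P2) on a cell where the supremum of $|r|$ equals $\|r\|_\infty$. This gives a ball of radius $ch$ on which $r$ has constant sign and $|r|\ge c\|r\|_\infty$. Proposition 9 applies with a value $R\asymp1/h\asymp N^{1/n}$ that is independent of $q_1,q_2$. Take $E=E_R$ and $E'=E_R'$. ∎

**Proof of Theorem 4(a).** Suppose $\delta=\|r\|_\infty>0$, and choose $x_0\in\overline\Omega$ with $|r(x_0)|=\delta$. Let $P$ be the Taylor polynomial of degree $\lceil m\rceil-1$ of the extension of $r$ at $x_0$. Then $|r-P|\le Ch^m$ on $B_h(x_0)$.

Since $\Omega$ is Lipschitz, $B_h(x_0)\cap\Omega$ contains a ball of radius $c_\Omega h$ for all $h\le1$. By (P2), it contains a ball of radius $ch$ on which $|P|\ge c\delta$. Take $h=c_1\delta^{1/m}$ with $c_1$ small. On that ball, $r$ has constant sign and $|r|\ge c\delta/2$. Proposition 9 gives
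$$\delta\le\exp(C\delta^{-1/m})\,\varepsilon.$$
Since $\log(1/\delta)\le m\delta^{-1/m}$, it follows that $|\log\varepsilon|\le C'\delta^{-1/m}$. ∎

## 6. Proof of Theorem 3

Choosing measurements so that the forward map is the identity plus a contraction is an idea used for the classical Calderón problem in [AS]. We achieve this with a single source, whose solution for $q=0$ oscillates on a finer scale than the functions in $Q$.

Let $0<\eta<1$, to be fixed at the end. Until then, constants are independent of $\eta$ and $Q$. Functions in $Q$ are extended by zero.

**Step 1: choice of scale.** Choose $\ell>0$ with $\ell^s\le\eta$ such that, for all $\psi\in Q$ and $|y|\le\ell$,
$$\|\psi(\cdot+y)-\psi\|_{L^2(\mathbb R^n)}\le\eta\|\psi\|,\qquad \|\psi\|_{L^2(\{\operatorname{dist}(\cdot,\partial\Omega)\le\ell\})}\le\eta\|\psi\|.\tag{6}$$
This is possible because $Q$ is finite-dimensional.

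For a mesh space one can take $\ell=c(\eta)h$. To see this, let $t\le1$, and let $S_t$ be the set of points within $th$ of the boundary of their cell. By (P2), $\|\psi\|_{L^2(S_t)}^2\le Ct\|\psi\|^2$. For $|y|\le th$ and a.e. $x$, either $x$ and $x+y$ lie in the same cell, or each lies in $S_t$ or outside $\Omega$. In the first case, use the gradient bound in (P2). With $\ell=th$, both left sides in (6) are then at most $C\sqrt t\,\|\psi\|$.

**Step 2: oscillation.** Put $\omega(x)=\sqrt2\cos(\pi x_1/\ell)$. If a bounded function $b$ satisfies $b(\cdot+y)=-b$, then
$$\int bF=\tfrac12\int b\,\big(F-F(\cdot+y)\big)\qquad(F\in L^1(\mathbb R^n)).$$
Apply this to $b=\omega^2-1$ with $y=\ell e_1/2$, and to $b=\omega$ with $y=\ell e_1$. Using (6) and $\|v(\cdot+y)-v\|_{L^2(\mathbb R^n)}\le2|y|^s\|v\|_V$, we obtain
$$|(\omega\psi',\omega\psi)-(\psi',\psi)|\le\eta\|\psi'\|\,\|\psi\|,\qquad |(\omega\psi,v)|\le C\eta\|\psi\|\,\|v\|_V\tag{7}$$
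for $\psi,\psi'\in Q$ and $v\in V$. The second estimate gives $\|G_0(\omega\psi)\|\le C\eta\|\psi\|$. Since $G_q=(I-G_qq)G_0$,
$$\|G_q(\omega\psi)\|\le C\eta\|\psi\|\qquad(q\in Q_a,\ \psi\in Q).\tag{8}$$

**Step 3: choice of data.** Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$, equal to one at the points of $\Omega$ farther than $\ell$ from $\partial\Omega$. Apply Proposition 7 to $\chi\omega$ with $R=C/(\eta\ell)$. This gives $f\in C_c^\infty(W)$ such that $u=G_0Kf$ satisfies $\|u-\chi\omega\|_\infty\le\eta$. By (6),
$$\|u\|_\infty\le3,\qquad \|\psi u-\psi\omega\|\le C\eta\|\psi\|\quad(\psi\in Q).\tag{9}$$

Let $\psi^{(\ell)}$ be the mollification of $\psi\in Q$ at radius $\ell$. Then $\phi=\chi\omega\psi^{(\ell)}$ belongs to $C_c^\infty(\Omega)$ and satisfies
$$\|\phi-\omega\psi\|\le C\eta\|\psi\|,\qquad \|\phi\|_V\le C\ell^{-s}\|\psi\|.$$
Apply Proposition 6 on $W'$ with $q=0$ and $R=C\eta^{-1/s}/\ell$. This gives a linear map $\psi\mapsto g_\psi\in C_c^\infty(W')$ such that $v_\psi=G_0Kg_\psi$ satisfies
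$$\|v_\psi-\omega\psi\|\le C\eta\|\psi\|.\tag{10}$$
Put $g_i=g_{\psi_i}$. The $H^s$ norms of $f$ and the $g_i$ are at most $\exp(C(\eta)/\ell)$.

**Step 4: the nonlinear estimate.** Let $q_1,q_2\in Q_a$, and put
$$u_1=G_{q_1}Kf=u-G_{q_1}(q_1u).$$
Since $q_1\in Q$, (8) and (9) give $\|u_1-u\|\le C\eta$. Also $\|L_{q_1}(u_1-u)\|_\infty\le3a$. Apply (5) with $t=\eta^\alpha$, where $\alpha=4s/(n+4s)$. This gives $\|u_1-u\|_\infty\le C\eta^\alpha$. Since $r\in Q$, (9) and (8) now yield
$$\|ru_1-\omega r\|\le C\eta^\alpha\|r\|,\qquad \|G_{q_2}(ru_1)\|\le C\eta^\alpha\|r\|.\tag{11}$$

By (1) and the identity $G_{q_2}Kg_\psi=v_\psi-G_{q_2}(q_2v_\psi)$,
$$D(f,g_\psi)=(ru_1,v_\psi)-\big(G_{q_2}(ru_1),\,q_2v_\psi\big).$$
Combining (7), (10) and (11), we find
$$|D(f,g_\psi)-(r,\psi)|\le C\eta^\alpha\|r\|\,\|\psi\|\qquad(\psi\in Q).$$
By linearity, $D(f,g_\psi)=(\Phi(q_1)-\Phi(q_2),\psi)$. Fixing $\eta$ with $C\eta^\alpha\le\theta$ proves the estimate in the theorem. This $\eta$ is independent of $Q$, so for mesh spaces $1/\ell\le CN^{1/n}$. The bounds on $f$ and the $g_i$ follow. ∎

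## 7. Optimality

Translate so that $B=B_{3\rho}(0)\Subset\Omega$ for some $\rho>0$, and put $B'=B_{\rho/8}(0)$.

**Lemma 10.** *If $u\in H^s$ and $(-\Delta)^su=0$ in $B$, then for every integer $M\ge0$ there is a polynomial $P$ of degree at most $M$ with*
$$\|u-P\|_{L^\infty(B')}\le C2^{-M}\|u\|_{L^2(\mathbb R^n)}.$$

*Proof.* For $\rho\le t\le2\rho$ and $|x|<t$, the classical Poisson formula of M. Riesz reads
$$u(x)=c\int_{|y|>t}\Big(\frac{t^2-|x|^2}{|y|^2-t^2}\Big)^s\frac{u(y)}{|x-y|^n}\,dy.$$
Average over $t\in[\rho,2\rho]$. Since $s<1$, the singularity at $t=|y|$ is integrable. The averaged kernel extends holomorphically to $\{x\in\mathbb C^n:|x|\le\rho/4\}$, where it is bounded by $C|y|^{-n}\mathbf 1_{\{|y|>\rho\}}\in L^2(\mathbb R^n)$. So $u$ extends holomorphically to this complex ball, with bound $C\|u\|_{L^2(\mathbb R^n)}$. Cauchy's estimates give the claim for its Taylor polynomial. ∎

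**Proof of Theorem 2(b).** Let $f,g$ have $H^s$ norm at most one, and let $r\in Q$ with $\|r\|_\infty=1$. For small $t>0$ we have $u_{tr}^f=u_0^f-tG_{tr}(ru_0^f)$. By (1),
$$(\Lambda_{tr}-\Lambda_0)(f,g)=t\,(ru_0^f,u_0^g)+O(t^2),\tag{12}$$
uniformly in $f$ and $g$. Hence $L\ge c$, and it suffices to consider large $N$.

At least $cN$ cells then lie in $B'$. By counting dimensions, we can choose $r$ supported in these cells and orthogonal to all polynomials of degree at most $2M$, where $M\ge cN^{1/n}$. Applying Lemma 10 to $u_0^f$ and $u_0^g$ gives $|(ru_0^f,u_0^g)|\le C2^{-M}$. By (12), $t\le CL(t2^{-M}+t^2)$. Letting $t\to0$ gives $L\ge c2^M$. ∎

**Proof of Theorem 4(b).** We use potentials with a high angular frequency, an idea that goes back to Mandache [Ma]. Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Fix $0\ne\beta\in C_c^\infty(B')$, independent of $\vartheta$ and vanishing near $\{x_1=x_2=0\}$. Put
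$$q=k^{-m}\beta\cos k\vartheta,\qquad q_1=q,\qquad q_2=-q.$$
After multiplying $\beta$ by a small constant, $\|q\|_{C^m}\le a/2$ for all $k\ge1$. Also $\|q_1-q_2\|_\infty=ck^{-m}$.

Let $f,g$ have $H^s$ norm at most one. For large $k$ both potentials are nonresonant, and $u_+=u_q^f$ and $u_-=u_{-q}^g$ are bounded in $H^s$, uniformly in $k,f,g$. Let $G$ be the inverse of the Dirichlet fractional Laplacian on the ball $B$. The functions
$$h_\pm=u_\pm\pm G(qu_\pm)$$
are $s$-harmonic in $B$ and bounded in $H^s$. In $L^2(B)$ we have $u_\pm=(I\pm Gq)^{-1}h_\pm$. Therefore (1) gives
$$D(f,g)=(Th_+,h_-)_{L^2(B)},\qquad T=2(I-qG)^{-1}q(I+Gq)^{-1}=2\sum_{j\ge0}q(Gq)^{2j}.$$
Each term begins and ends with $q$, so $T$ is a uniformly bounded operator on $L^2(B')$.

Let $U$ be the unitary operator of rotation by $\pi/k$ in $\vartheta$. It commutes with $G$ and anticommutes with multiplication by $q$. Each term of $T$ has an odd number of factors $q$, so $UT=-TU$.

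A polynomial of degree less than $k/2$ is a sum of eigenfunctions of $U$ with eigenvalues $e^{ij\pi/k}$, $|j|<k/2$. These eigenvalues have positive real part, and $T$ maps each such eigenfunction into the eigenspace of the opposite eigenvalue. Hence $(TP_+,P_-)_{L^2(B')}=0$ for all polynomials $P_\pm$ of degree less than $k/2$. Approximating $h_\pm$ by Lemma 10 gives $|D(f,g)|\le C2^{-k/2}$. ∎
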